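\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label=\textit{\roman*.)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Hol}{\mathscr{H}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\g}{\mathfrak{g}}
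\newcommand{\p}{\mathrm{p}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\inv}{\operatorname{inv}}

\title{Strict Deformation Quantization\\ without Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heins proved that the standard ordered star product on the cotangent bundle of a
complex linear Lie group is continuous on the holomorphic functions of minimal
exponential type in the momenta. We remove both the group and the growth condition.
For every complex manifold $M$ with a holomorphic connection, in particular for every
Stein manifold, the standard ordered star product is the asymptotic expansion of a
continuous associative product on \emph{all} holomorphic functions on $T^*M$. This
product is holomorphic in $\hbar\neq0$, and the expansion holds in every direction but
one. A singularity at $\hbar=0$ is shown to be unavoidable. The construction also
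applies to duals of Lie algebroids, to constant Poisson structures in any dimension
and to affine Poisson varieties with a filtered quantization.
\end{abstract}

\section{Strict Deformation Quantization}

We work over $\C$ and write $\Hol(X)$ for the Fr\'echet algebra of holomorphic
functions on a second countable complex manifold or reduced complex space $X$.
Throughout,
\[
  \lambda=\hbar/\I
  \qquad\text{and}\qquad
  \Dom_\theta=\{z\in\C^\times:|\arg z|<\theta\}\quad\text{for }0<\theta<\pi .
\]
Formal star products usually diverge. The programme surveyed in \cite{W19} looks for
algebras of observables on which $\hbar$ can nevertheless be given a numerical value.
Heins \cite[Sec.~1.3]{H1} proposes to take $\Hol(X)$ for a complexified phase space
$X$, or failing that a weighted version of it. We adopt his definition.

\begin{definition}[Star product, {\cite[Sec.~1.2]{H1}}]\label{def:star}
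Let $\mathcal A$ be a Fr\'echet Poisson algebra and $\Dom\subseteq\C$ a domain
accumulating at $0$. A star product with deformation domain $\Dom$ is a family
$(\star_\hbar)_{\hbar\in\Dom}$ of continuous associative products on $\mathcal A$ with
unit $1$ such that, for all $f,g\in\mathcal A$, the map $\hbar\mapsto f\star_\hbar g$
is holomorphic and
\[
  f\star_\hbar g\longrightarrow fg,\qquad
  \frac{\partial}{\partial\hbar}(f\star_\hbar g-g\star_\hbar f)\longrightarrow\I\{f,g\}
  \qquad\text{as }\hbar\to0\text{ in }\Dom .
\]
\end{definition}

The reason for introducing weights is visible in the simplest case.

\begin{example}[The plane I: Divergence]\label{ex:plane}
On $T^*\C$, the standard ordered product is
$f\star g=\sum_n\frac{\lambda^n}{n!}\,\partial_p^nf\,\partial_x^ng$. For the entire
functions $f=\sum_np^n/n!^{1/4}$ and $g=\sum_nx^n/n!^{1/4}$, its value at the origin is
the divergent series $\sum_n\lambda^nn!^{1/2}$. Hence, for $\hbar\ne0$, the product of
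polynomials has no continuous extension to $\Hol(\C^2)$.
\end{example}

The customary remedy is the topology $\Sym_R$ on a symmetric algebra, which gives the
part of degree $k$ the weight $k!^R$. Constant Poisson structures are treated with
$R\ge1/2$ in \cite{OMMY,W14}. The Gutt product \cite{Gutt} on the dual of a Lie algebra
$\g$ requires $R\ge1$ in general \cite{ESW}, and the same bound is used for cotangent
bundles of real Lie groups in \cite{HRW}. The quantization theorem of
\cite[Sec.~3.5]{H1} states that, for a connected complex linear Lie group $G$, the
standard ordered product is continuous on $\Hol(G)\otimes_\pi\Sym_1(\g)$ and entire in
$\hbar$. Linearity was later dispensed with in \cite{H2}. Star products on all
holomorphic functions are known for special phase spaces, notably the complexified
Poincar\'e disc \cite{KRSW}, semisimple coadjoint orbits \cite{Sch} and several
nonlinear polynomial Poisson structures \cite{BS}. We know of no earlier one for the
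canonical bracket on $\C^2$.

To state our result, let $A\to M$ be a holomorphic Lie algebroid with anchor $\rho$.
The principal case is $A=TM$. The dual $A^*$ carries the Poisson bracket
\begin{equation}\label{eq:bracket}
  \{\phi,\psi\}=0,\qquad\{\xi,\phi\}=-\rho(\xi)\phi,\qquad\{\xi,\chi\}=-[\xi,\chi]
\end{equation}
for local functions $\phi,\psi$ on $M$ and local sections $\xi,\chi$ of $A$. On $T^*M$
this is the canonical bracket. Fix a Hermitian fibre metric. Let $\Hol_1(A^*)$ consist
of those $f\in\Hol(A^*)$ for which $|f(x,p)|e^{-\varepsilon|p|}$ is bounded over every
compact subset of $M$, for every $\varepsilon>0$. For $A=TG$, this is the completion of
$\Hol(G)\otimes_\pi\Sym_1(\g)$.

\begin{theorem}[Quantization of all holomorphic functions]\label{thm:main}
Let $A\to M$ be a holomorphic Lie algebroid with a holomorphic connection, and let
$\star=\sum_n\hbar^nC_n$ be its standard ordered product.
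\begin{enumerate}
\item The product $\star$ is a star product on $\Hol_1(A^*)$ with deformation domain
$\C$.
\item There are continuous associative products $\circledast_\hbar$ on the whole of
$\Hol(A^*)$, holomorphic in $\hbar\in\C^\times$, such that
\[
  f\circledast_\hbar g=\sum_{n<m}\hbar^nC_n(f,g)+O(|\hbar|^m)
  \qquad\text{as }\hbar\to0\text{ in }\Dom_\theta
\]
holds in $\Hol(A^*)$ for all $f,g\in\Hol(A^*)$, $m\ge1$ and $\theta<\pi$. They form a
star product with deformation domain $\Dom_\theta$ for every $\theta<\pi$, and
$\phi\circledast_\hbar f=\phi f$ for $\phi\in\Hol(M)$.
\item Suppose that $\rho(\xi)\phi\neq0$ for some holomorphic section $\xi$ of $A$ and
some $\phi\in\Hol(M)$. Then no star product on $\Hol(A^*)$ which restricts to the
pointwise product on $\Hol(M)$ has a punctured disc around $0$ in its deformation
domain. In particular, the singularity of $\circledast$ at $0$ is essential, and
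\textit{ii.)} fails for $\theta=\pi$.
\end{enumerate}
\end{theorem}

Holomorphic connections exist on trivial bundles and, by Cartan's Theorem~B, on all
vector bundles over a Stein manifold. Thus \textit{i.)} and \textit{ii.)} apply to the
cotangent bundle of any complex Lie group or Stein manifold, and to the dual of any
finite dimensional Lie algebra.

Part \textit{i.)} contains Heins' theorem as the case $A=TG$, and is a result of
\cite{ESW} when $M$ is a point. For $A=TM$ and a fixed $\hbar\ne0$, the algebra in
\textit{i.)} is a symbolic form of the classical ring of differential operators of
infinite order \cite{SKK}. Our main contribution is part \textit{ii.)}. By
Example~\ref{ex:plane}, it cannot be achieved by a product which agrees exactly with
$\star$ on polynomials. We obtain $\circledast_\hbar$ by transporting $\star_\hbar$ along
an explicit isomorphism $\Hol_1(A^*)\to\Hol(A^*)$. At fixed $\hbar$ the two algebras are
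therefore isomorphic. What is gained is that every holomorphic function becomes an
observable, with the correct semiclassical expansion to all orders.

Two older ideas suggested this isomorphism. Degree dependent factors, in the form of
rising factorials, occur in the reduction of the Wick product \cite{BBEW,KRSW}.
Convergence factors which are invisible in asymptotic expansions go back to Ritt
\cite{Ritt}.

Section~\ref{sec:rescaling} develops the construction from a single estimate for a
product on a graded space. Section~\ref{sec:algebroid} verifies this estimate for Lie
algebroids and proves \textit{i.)} and \textit{ii.)}. Part \textit{iii.)} is the subject
of Section~\ref{sec:singularity}. Section~\ref{sec:examples} treats real Lie groups,
other orderings, constant Poisson structures and affine varieties.

\section{Rescaling of Star Products}\label{sec:rescaling}

Let $\cP=\bigoplus_{k\ge0}\cP^k$ be a graded vector space with a directed and separating
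family $\mathcal Q$ of seminorms. We write $f_k$ for the homogeneous components of
$f\in\cP$. As in \cite{W14}, we set
\[
  \q_{R,c}(f)=\sum_{k}k!^R\,c^k\,\q(f_k)\qquad\text{for }\q\in\mathcal Q,\ c\ge1 .
\]
The completion of $\cP$ for these seminorms is denoted by $\hP_R$. Only $R=0$ and $R=1$
will be needed. If $\hP_R$ is not metrizable, we read ``complete locally convex'' for
``Fr\'echet'' in Definition~\ref{def:star}.

\begin{definition}[Admissible deformation]\label{def:admissible}
Let $\star_\hbar=\sum_n\hbar^nC_n$, $\hbar\in\C$, be associative products on $\cP$ with
a common unit $1\in\cP^0$, the sum being finite on each pair of elements. We call
$\star$ admissible if the following hold.
\begin{enumerate}
\item The product $C_0$ is commutative, and $C_n$ vanishes on $\cP^0\times\cP^0$ for
$n\ge1$.
\item We have $\cP^k\star_\hbar\cP^l\subseteq\bigoplus_{j\le k+l}\cP^j$.
\item For all $\q\in\mathcal Q$ and $r>0$ there are $\p\in\mathcal Q$ and $B\ge1$ such
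that
\begin{equation}\label{eq:admissible}
  \q\bigl((f\star_\hbar g)_j\bigr)\le B^N(1+N|\hbar|)^{N-j}\,\p(f)\,\p(g)
\end{equation}
whenever $f\in\cP^k$, $g\in\cP^l$, $0\le j\le N=k+l$ and $|\hbar|\le r$.
\end{enumerate}
\end{definition}

In this situation $\cP$ is a Poisson algebra with $fg=C_0(f,g)$ and
$\I\{f,g\}=C_1(f,g)-C_1(g,f)$. When $f$ and $g$ are homogeneous, the letters $k,l,N$
always have the above meaning.

We will use the following summation argument several times. Suppose that a bilinear map
$D$ does not raise the total degree and satisfies $\q(D(f,g)_j)\le aB^N\p(f)\p(g)$ for
homogeneous $f,g$. There are $N+1\le2^N$ values of $j$, and so
\begin{equation}\label{eq:sum}
  \q_{0,c}\bigl(D(f,g)\bigr)\le a\,\p_{0,2Bc}(f)\,\p_{0,2Bc}(g)
  \qquad\text{for all }f,g\in\cP .
\end{equation}

\begin{proposition}[Continuity before rescaling]\label{prop:small}
Let $\star$ be admissible.
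\begin{enumerate}
\item The product $\star$ extends to a star product on $\hP_1$ with deformation domain
$\C$.
\item Each $C_n$ extends continuously to $\hP_0$. In particular, $\hP_0$ is a Poisson
algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
For $N\ge1$ we have
\[
  j!\,(1+Nr)^{N-j}\le(1+r)^NN^N\le\bigl(2e(1+r)\bigr)^Nk!\,l! .
\]
Summing \eqref{eq:admissible} over $j,k,l$ gives
$\q_{1,c}(f\star_\hbar g)\le\p_{1,c'}(f)\p_{1,c'}(g)$ for $|\hbar|\le r$, with
$c'=4e(1+r)Bc$. Hence the products extend to $\hP_1$. For $f,g\in\hP_1$, the map
$\hbar\mapsto f\star_\hbar g$ is a locally uniform limit of polynomials and thus entire.
By the Cauchy estimates, its Taylor coefficients are continuous in $f$ and $g$, so they
extend the $C_n$. This proves \textit{i.)}.

For homogeneous $f,g$ with $N\ge1$, we apply \eqref{eq:admissible} with $r=1$ and the
Cauchy estimates on the circle $|\hbar|=1/N$ to get
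\begin{equation}\label{eq:Cn}
  \q\bigl(C_n(f,g)_j\bigr)\le(2B)^NN^n\,\p(f)\,\p(g).
\end{equation}
Since $N^n\le n!\,e^N$, part \textit{ii.)} follows from \eqref{eq:sum}.
\end{proof}

We want to absorb the factor $(1+N|\hbar|)^{N-j}$ by rescaling $\cP^k$ with a function
$w_k(\hbar)$ of size roughly $(1+k|\hbar|)^k$. It should be holomorphic and without
zeros on $\C^\times$, and its asymptotic expansion at $0$ should be the constant $1$.

\begin{lemma}\label{lem:E}
There is an entire function $E$, real on the real axis, such that $E(0)=1$ and $z^mE(z)$
is bounded on $\Dom_\theta$ for all $m\ge0$ and $\theta<\pi$.
\end{lemma}

\begin{proof}
We use Arakelyan's theorem \cite{Ara}: if $F\subseteq\C$ is closed and its complement in
the Riemann sphere is connected and locally connected at $\infty$, then every function
continuous on $F$ and holomorphic in its interior is a uniform limit on $F$ of entire
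functions. This applies to the set $F$ of points at distance at least $1$ from
$(-\infty,0]$ and the principal branch of $z^{1/3}$. We obtain an entire function $H$
with $|H(z)-z^{1/3}|\le1$ on $F$. Averaging $H(z)$ with $\overline{H(\bar z)}$ makes it
real on the real axis. Now $\operatorname{Re}z^{1/3}\ge|z|^{1/3}/2$ on $F$, and
$\Dom_\theta\setminus F$ is bounded. Hence $E=\exp(H(0)-H)$ has the required properties.
\end{proof}

If one is content with $\theta<\pi/2$, the function $E(z)=e^{-z}$ may be used in all that
follows. We fix $E$ and define, for $k\ge1$ and $\hbar\in\C^\times$,
\begin{equation}\label{eq:weights}
  h_k(\hbar)=\int_1^kE\Bigl(\frac1{s\hbar}\Bigr)\frac{ds}{s},
  \qquad w_k(\hbar)=\exp\bigl(k\,h_k(\hbar)\bigr).
\end{equation}
We also set $h_0=0$, so that $w_0=w_1=1$.

\begin{lemma}[The weights]\label{lem:weights}\leavevmode
\begin{enumerate}
\item Let $\Omega$ be a compact subset of $\C^\times$ or a bounded subset of some
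$\Dom_\theta$. There is $b\ge1$ such that, for all $k\ge0$ and $\hbar\in\Omega$,
\[
  b^{-k}(1+k|\hbar|)^k\le|w_k(\hbar)|\le b^k(1+k|\hbar|)^k .
\]
\item For $m\ge1$ and $\theta<\pi$, there is $a>0$ such that
$|h_k(\hbar)|\le a\,(k|\hbar|)^m$ for all $k\ge0$ and $\hbar\in\Dom_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $z=1/(s\hbar)$ with $s\ge1$ and $\hbar\in\Omega$ lie in a bounded set or in
$\Dom_\theta$. In both cases there is a constant $a$ such that they satisfy
\[
  \Bigl|E(z)-\frac1{1+|z|}\Bigr|\le a\min\{|z|,|z|^{-1}\}.
\]
Integrating against $ds/s$ yields, for $k\ge1$,
\[
  \Bigl|h_k(\hbar)-\log\frac{1+k|\hbar|}{1+|\hbar|}\Bigr|
  \le a\int_0^\infty\min\{x,x^{-1}\}\frac{dx}{x}=2a .
\]
As $\Omega$ is bounded, this proves \textit{i.)}. For \textit{ii.)}, integrate the bound
$|E(1/(s\hbar))|\le a\,(s|\hbar|)^m$ supplied by Lemma~\ref{lem:E}.
\end{proof}

For $\hbar\in\C^\times$ and $f,g\in\cP$ we now put
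\begin{equation}\label{eq:rescaled}
  T_\hbar f=\sum_kw_k(\hbar)f_k,\qquad
  f\circledast_\hbar g=T_\hbar\bigl(T_\hbar^{-1}f\star_\hbar T_\hbar^{-1}g\bigr).
\end{equation}

\begin{theorem}[Rescaling]\label{thm:rescaling}
Let $\star$ be admissible.
\begin{enumerate}
\item For each $\hbar\in\C^\times$, the product $\circledast_\hbar$ extends to a
continuous associative product on $\hP_0$ with unit $1$, and $T_\hbar$ extends to a
topological isomorphism $(\hP_1,\star_\hbar)\to(\hP_0,\circledast_\hbar)$.
\item The map $(\hbar,f,g)\mapsto f\circledast_\hbar g$ is continuous on
$\C^\times\times\hP_0\times\hP_0$ and holomorphic in $\hbar$.
\item For all $\theta<\pi$, $m\ge1$, $\q\in\mathcal Q$ and $c\ge1$ there are
$\p\in\mathcal Q$ and $c'\ge1$ such that
\begin{equation}\label{eq:remainder}
  \q_{0,c}\Bigl(f\circledast_\hbar g-\sum_{n<m}\hbar^nC_n(f,g)\Bigr)
  \le|\hbar|^m\,\p_{0,c'}(f)\,\p_{0,c'}(g)
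\end{equation}
for all $f,g\in\hP_0$ and $\hbar\in\Dom_\theta$ with $|\hbar|\le1$.
\item For every $\theta<\pi$, the family $\circledast$ is a star product on $\hP_0$ with
deformation domain $\Dom_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $t=|\hbar|$. We have $t^kk!\le(1+kt)^k\le(e(1+t))^kk!$. By
Lemma~\ref{lem:weights}, $T_\hbar$ thus extends to a topological isomorphism
$\hP_1\to\hP_0$. It fixes $1$, so \textit{i.)} follows from
Proposition~\ref{prop:small}.

The remaining parts need estimates which are uniform in $\hbar$. Let $\Omega$ and $b$ be
as in Lemma~\ref{lem:weights}, and choose $r\ge1$ with $t\le r$ on $\Omega$. Given $\q$,
take $\p$ and $B$ from \eqref{eq:admissible}. For homogeneous $f,g$,
\[
  (f\circledast_\hbar g)_j=\gamma\cdot(f\star_\hbar g)_j,\qquad
  \gamma=\frac{w_j(\hbar)}{w_k(\hbar)\,w_l(\hbar)} .
\]
For $k\ge1$ we have $1+Nt\le\frac Nk(1+kt)$ and $(N/k)^k\le e^{N-k}$. Hence
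$(1+Nt)^k\le e^{l}(1+kt)^k$, which is also true for $k=0$. Multiplying by the analogous
inequality for $l$ gives
\[
  (1+Nt)^N\le e^N(1+kt)^k(1+lt)^l .
\]
Together with $|w_j|\le b^N(1+Nt)^j$, this shows
$|\gamma|\le(eb^2)^N(1+Nt)^{j-N}$. Therefore
\begin{equation}\label{eq:uniform}
  \q\bigl((f\circledast_\hbar g)_j\bigr)\le(eb^2B)^N\,\p(f)\,\p(g)
  \qquad\text{for }\hbar\in\Omega .
\end{equation}
By \eqref{eq:sum}, the products $\circledast_\hbar$ are equicontinuous on $\hP_0$ when
$\hbar$ ranges over a compact subset of $\C^\times$. They are holomorphic in $\hbar$ on
the dense subspace $\cP$, and \textit{ii.)} follows.

For \textit{iii.)}, take $\Omega=\{\hbar\in\Dom_\theta:|\hbar|\le1\}$ and $r=1$. Let
$f,g$ be homogeneous, and let $D$ be the component of degree $j$ of the remainder in
\eqref{eq:remainder}. It vanishes if $N=0$. Let $N\ge1$ and $x=Nt$. We distinguish two
cases.

If $x\ge1/2$, then \eqref{eq:uniform} and \eqref{eq:Cn} give
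\[
  \q(D)\le\Bigl((eb^2B)^N+(2B)^N\sum_{n<m}x^n\Bigr)\p(f)\p(g)
  \le(m+1)(eb^2B)^N(2x)^m\,\p(f)\p(g).
\]
If $x\le1/2$, we write
\[
  D=(\gamma-1)(f\star_\hbar g)_j+\sum_{n\ge m}\hbar^nC_n(f,g)_j .
\]
Here $\gamma=e^\zeta$ with $\zeta=jh_j-kh_k-lh_l$. Lemma~\ref{lem:weights},
\textit{ii.)} yields $|\zeta|\le2aNx^m$, and so
$|\gamma-1|\le|\zeta|e^{|\zeta|}\le e^{4aN}x^m$. Using \eqref{eq:admissible} for the
first term and \eqref{eq:Cn} for the second, we find
\[
  \q(D)\le(2B)^N\bigl(e^{4aN}+2\bigr)x^m\,\p(f)\p(g).
\]
Now $x^m\le m!\,e^Nt^m$ and $N\ge1$. In both cases we therefore have
$\q(D)\le t^mB_1^N\p(f)\p(g)$ with a constant $B_1$ independent of $j,k,l$ and $\hbar$.
By \eqref{eq:sum}, this proves \eqref{eq:remainder} on $\cP$, and it extends to $\hP_0$
by continuity.

The classical limit is the case $m=1$. For the semiclassical limit, choose
$\theta<\theta'<\pi$ and $\varepsilon>0$ such that $\Dom_{\theta'}$ contains the closed
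disc of radius $\varepsilon|\hbar|$ around every $\hbar\in\Dom_\theta$. The remainder for
$m=2$ is $O(|\hbar|^2)$ in $\Dom_{\theta'}$. By the Cauchy estimates, its derivative is
$O(|\hbar|)$ in $\Dom_\theta$. Hence
$\partial_\hbar(f\circledast_\hbar g)\to C_1(f,g)$, which proves \textit{iv.)}.
\end{proof}

\begin{remark}[Symmetries]\label{rem:symmetries}
The map $T_\hbar$ is a scalar in each degree, and this scalar is real for real $\hbar$.
Hence $\circledast_\hbar$ inherits every grading preserving automorphism of
$\star_\hbar$ and, for real $\hbar$, every grading preserving $^*$-involution.
\end{remark}

\section{Standard Ordered Quantization of Lie Algebroids}\label{sec:algebroid}

The estimates of \cite{HRW,H1} rest on a global left invariant frame and on the
continuity of the Gutt product. We replace both by the multiplication of a local
groupoid in exponential coordinates. The resulting symbol calculus is well known in the
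smooth setting, see \cite{BNW} for cotangent bundles and \cite{NWX} for groupoids. We
recall it in the form needed for the Cauchy estimates. Let $\pi\colon A\to M$ denote the
bundle projection.

\begin{lemma}[Holomorphic local groupoid]\label{lem:groupoid}
Let $A$ be a holomorphic Lie algebroid with a holomorphic connection. There are a
holomorphic map $\tau$ to $M$, defined near the zero section of $A$, and a holomorphic
product $u\cdot v\in A_{\pi(u)}$, defined for $u\in A$ and $v\in A_{\tau(u)}$ near the
zero section, such that
\[
  \tau(0_x)=x,\quad\tau(u\cdot v)=\tau(v),\quad 0\cdot u=u=u\cdot0,\quad
  (u\cdot v)\cdot w=u\cdot(v\cdot w).
\]
The anchor is the fibre derivative of $\tau$ at the zero section. The bracket of sections
is that of the vector fields
$u\mapsto\frac{d}{d\varepsilon}\big|_0\,u\cdot\varepsilon\xi(\tau(u))$.
\end{lemma}

\begin{proof}
For $A=TM$, let $\tau$ be the exponential map of the connection and
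$u\cdot v=\exp_{\pi(u)}^{-1}(\exp_{\tau(u)}v)$. For the action algebroid $M\times\g$ of
a Lie algebra morphism $\rho$ from $\g$ to the holomorphic vector fields, with the
trivial connection, let $\tau(\,\cdot\,,u)$ be the time one flow of $\rho(u)$ and let
$u\cdot v$ be the Baker--Campbell--Hausdorff product.

In general, we apply the main theorem of \cite{CMS} to the real Lie algebroid underlying
$A$, for which see \cite{LSX}. Let $\varphi^t$ be the flow of the spray of the
connection. That theorem states that the following maps define a smooth local groupoid
with Lie algebroid $A$. One sets $\tau=\pi\circ\varphi^1$ and $u\cdot v=y(1)$, where
\[
  \dot y(t)=\omega_{y(t)}^{-1}\bigl(\varphi^t(v)\bigr),\qquad y(0)=u .
\]
Our order of the factors is opposite to the one in \cite{CMS}. The Maurer--Cartan form
$\omega_u\colon A_{\pi(u)}\to A_{\tau(u)}$ is given by $\omega_u(u')=b(1)$, where $b$
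solves
\[
  \dot b^k=\partial_\varepsilon a^k-c^k_{ij}\bigl(\pi(a)\bigr)a^ib^j,\qquad b(0)=0,\qquad
  a=\varphi^t(u+\varepsilon u'),
\]
at $\varepsilon=0$. Here the $c^k_{ij}$ are the structure functions of a local
holomorphic frame. The spray and the $c^k_{ij}$ are holomorphic, and solutions of
ordinary differential equations depend holomorphically on holomorphic data. Hence $\tau$
is holomorphic, $\omega_u$ is complex linear and holomorphic in $u$, and $u\cdot v$ is
holomorphic.
\end{proof}

Let $\cP^k=\Pol^k(A^*)$ be the space of holomorphic functions on $A^*$ which are
homogeneous of degree $k$ in the fibres. As $\mathcal Q$ we take the seminorms
\[
  \q_K(f)=\max\{|f(x,p)|:x\in K,\ |p|\le1\},\qquad K\subseteq M\text{ compact}.
\]
Taylor expansion in the fibres identifies
\begin{equation}\label{eq:completions}
  \hP_0=\Hol(A^*)\qquad\text{and}\qquad\hP_1=\Hol_1(A^*).
\end{equation}
The first equality follows from the Cauchy estimates at a fixed large radius. For the
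second, use the radius $k/\varepsilon$ in degree $k$ and, conversely, the inequality
$|p|^k\le k!\,\varepsilon^{-k}e^{\varepsilon|p|}$.

The restriction $f_x$ of $f\in\cP$ to $A_x^*$ defines a differential operator
$f_x(\lambda\partial)$ with constant coefficients on $A_x$. For $\hbar\ne0$, the
\emph{standard ordered product} is defined by requiring
\begin{equation}\label{eq:std}
  (f\star_\hbar g)_x(\lambda\partial)\Phi\big|_0
  =f_x(\lambda\partial_u)\Bigl(g_{\tau(u)}(\lambda\partial_v)\Phi(u\cdot v)\big|_{v=0}\Bigr)\Big|_{u=0}
\end{equation}
for all holomorphic germs $\Phi$ at $0\in A_x$. The right-hand side depends linearly on a
finite jet of $\Phi$, so it determines a unique polynomial $(f\star_\hbar g)_x$.

Taking $\Phi=\psi\circ\tau$ shows that
$(\varrho(f)\psi)(x)=f_x(\lambda\partial)(\psi\circ\tau)|_{0_x}$ satisfies
$\varrho(f\star_\hbar g)=\varrho(f)\varrho(g)$. For $A=TM$, this is the standard ordered
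quantization map of the connection. On a Lie group with parallel left invariant vector
fields, we have $\tau(x,\xi)=x\exp\xi$ and
$\varrho(\phi\otimes\xi^k)=\lambda^k\phi\,\mathscr L_\xi^k$, where $\mathscr L_\xi$ is the
left invariant derivative. So \eqref{eq:std} generalizes the product of
\cite[Sec.~3.1]{H1}.

\begin{proposition}[Standard ordered product]\label{prop:std}
The product \eqref{eq:std} is admissible and satisfies $\phi\star_\hbar f=\phi f$ for
$\phi\in\Hol(M)$. The $C_n$ are bidifferential operators, $C_0$ is the pointwise product,
and the associated bracket is \eqref{eq:bracket}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:groupoid}, both bracketings of $f\star_\hbar g\star_\hbar h$ send
$\Phi$ to
\[
  f_x(\lambda\partial_u)\,g_{\tau(u)}(\lambda\partial_v)\,h_{\tau(v)}(\lambda\partial_w)\,
  \Phi(u\cdot v\cdot w),
\]
evaluated successively at $w=0$, $v=0$ and $u=0$. This is associativity. The identities
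$\phi\star_\hbar f=\phi f$ and $f\star_\hbar1=f$ follow from $0\cdot u=u=u\cdot0$.

In a bundle chart of rank $d$, write $u\cdot v=\mu(x,u,v)$. Let
$f=\sum_{|\alpha|=k}f_\alpha(x)p^\alpha$ and $g=\sum_{|\beta|=l}g_\beta(x)p^\beta$.
Inserting $\Phi=\langle p,\cdot\,\rangle^j/j!$ into \eqref{eq:std} gives
\begin{equation}\label{eq:components}
  (f\star_\hbar g)_j(x,p)=\frac{\lambda^{N-j}}{j!}\sum_{\alpha,\beta}f_\alpha(x)\,
  \partial_u^\alpha\partial_v^\beta
  \Bigl(g_\beta\bigl(\tau(x,u)\bigr)\langle p,\mu(x,u,v)\rangle^j\Bigr)\Big|_{u=v=0}.
\end{equation}
This is holomorphic in $(x,p)$. It vanishes for $j>N$, because $\mu(x,0,0)=0$. So
$f\star_\hbar g$ lies in $\cP$ and is a polynomial in $\hbar$, which also defines
$\star_0$.

Every point of $M$ has compact neighbourhoods $K\subseteq L$ in such a chart and some
$0<\delta\le1$ with the following properties. First, the polydisc
$\|p\|_\infty\le\delta$ is contained in the unit ball of $A_x^*$ for all $x\in L$.
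Second, for $x\in K$, $|p|\le1$ and $\|u\|_\infty,\|v\|_\infty\le\delta$, the maps $\tau$
and $\mu$ are defined, with $\tau(x,u)\in L$ and $|\langle p,\mu(x,u,v)\rangle|\le1$.

By the first property, $|f_\alpha|\le\delta^{-k}\q_L(f)$ and
$|g_\beta|\le\delta^{-l}\q_L(g)$ on $L$. By the second, the derivative in
\eqref{eq:components} is bounded by $\alpha!\,\beta!\,\delta^{-N}\delta^{-l}\q_L(g)$.
There are at most $d^N$ pairs $(\alpha,\beta)$, and
$\alpha!\,\beta!/j!\le N!/j!\le N^{N-j}$. Hence
\begin{equation}\label{eq:cauchy}
  \q_K\bigl((f\star_\hbar g)_j\bigr)\le(d/\delta^2)^N(N|\hbar|)^{N-j}\,\q_L(f)\,\q_L(g).
\end{equation}
Covering an arbitrary compact set by finitely many such $K$ proves
\eqref{eq:admissible}.

To identify the $C_n$, write $\mu=u+v+\nu(x,u,v)$, where $\nu$ vanishes for $u=0$ and for
$v=0$. Inserting $\Phi=\exp(\langle p,\cdot\,\rangle/\lambda)$ into \eqref{eq:std} and
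using the Leibniz rule, we obtain
\[
  f\star_\hbar g=\sum_{\alpha,\beta,s}\frac{\lambda^{|\alpha|+|\beta|-s}}{\alpha!\,\beta!\,s!}\,
  \partial_p^\alpha f(x,p)\,\partial_u^\alpha\partial_v^\beta
  \Bigl((\partial_p^\beta g)\bigl(\tau(x,u),p\bigr)\langle p,\nu\rangle^s\Bigr)\Big|_{u=v=0}.
\]
Only $s\le\min\{|\alpha|,|\beta|\}$ contributes. Each power of $\lambda$ thus receives
finitely many terms, and $C_n$ is bidifferential. The lowest orders are
\[
  f\star_\hbar g=fg+\lambda\bigl(\rho_i^a\,\partial_{p_i}f\,\partial_{x^a}g
  +\nu_{ij}^k\,p_k\,\partial_{p_i}f\,\partial_{p_j}g\bigr)+O(\lambda^2),
\]
with $\rho_i^a=\partial_{u^i}\tau^a$ and $\nu_{ij}^k=\partial_{u^i}\partial_{v^j}\nu^k$ at
$u=v=0$. By the last two statements of Lemma~\ref{lem:groupoid}, the $\rho_i^a$ are the
components of the anchor and $\nu_{ij}^k-\nu_{ji}^k=c_{ij}^k$. This gives
\eqref{eq:bracket}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textit{i.)} and \textit{ii.)}]
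In view of \eqref{eq:completions} and Proposition~\ref{prop:std}, part \textit{i.)}
follows from Proposition~\ref{prop:small} and part \textit{ii.)} from
Theorem~\ref{thm:rescaling}. Holomorphic bidifferential operators are continuous on
$\Hol(A^*)$, so the extensions of the $C_n$ in \eqref{eq:remainder} are given by the
original differential expressions. Finally, $T_\hbar$ is $\Hol(M)$-linear and fixes
$\Hol(M)$, whence $\phi\circledast_\hbar f=\phi f$.
\end{proof}

\begin{example}[The plane II: Summation]
For the functions of Example~\ref{ex:plane}, formula \eqref{eq:rescaled} gives
\[
  (f\circledast_\hbar g)(0,0)=\sum_{n=0}^\infty\frac{\lambda^n\,n!^{1/2}}{w_n(\hbar)} .
\]
This series converges for every $\hbar\neq0$, and its asymptotic expansion is the
divergent series we started from.
\end{example}

\section{The Singularity at the Origin}\label{sec:singularity}

The products of \cite{KRSW,Sch} have poles accumulating at $\hbar=0$, a feature which
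\cite[Sec.~1.3]{H1} tentatively attributes to quotient constructions. On cotangent
bundles, we now show that some singularity is forced once all holomorphic functions are
admitted and the position observables stay undeformed. The proof adapts the
Kleinecke--Shirokov argument for Banach algebras \cite{Kle}.

\begin{theorem}[No removable singularity]\label{thm:nogo}
Let $X$ be a holomorphic Poisson manifold and $\ast$ a star product on $\Hol(X)$ whose
deformation domain contains a punctured disc around $0$. Suppose that $\phi\in\Hol(X)$
satisfies $\phi\ast_\hbar\phi^k=\phi^{k+1}$ for all $k$ and $\hbar$. Then $\{\phi,g\}=0$
for all $g\in\Hol(X)$.
\end{theorem}

\begin{proof}
Choose $s>0$ such that all $\hbar$ with $0<|\hbar|\le s$ lie in the deformation domain. By
the classical limit, $\hbar\mapsto f\ast_\hbar g$ extends holomorphically to $0$ with value
$fg$. Hence
\[
  D_\hbar f=\frac{\phi\ast_\hbar f-f\ast_\hbar\phi}{\I\hbar}
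\]
is holomorphic near $|\hbar|\le s$, and $D_0=\{\phi,\cdot\,\}$ by the semiclassical limit.
For $|\hbar|\le s$, the families $\ast_\hbar$ and $D_\hbar$ are pointwise bounded. They are
therefore equicontinuous, by the Banach--Steinhaus theorem for bilinear and linear maps
on Fr\'echet spaces. In particular, $D_\hbar^kf$ is holomorphic in $\hbar$ for every $k$.
Associativity and the assumption on $\phi$ give
\[
  (\I\hbar)^kD_\hbar^kf=\sum_{j=0}^k(-1)^j\binom kj\,\phi^{k-j}\ast_\hbar f\ast_\hbar\phi^j .
\]
Fix $x\in X$. By equicontinuity, there are a compact set $L\subseteq X$ and $C>0$ with
\[
  |(f_1\ast_\hbar f_2\ast_\hbar f_3)(x)|\le C\,\|f_1\|_L\|f_2\|_L\|f_3\|_L
  \qquad\text{for }|\hbar|\le s .
\]
Consequently $|D_\hbar^k(g^k)(x)|\le C\,(2\|\phi\|_L\|g\|_L/s)^k$ on the circle
$|\hbar|=s$. By the maximum principle, the same bound holds at $\hbar=0$. Subtracting a
constant from $g$, we may assume $g(x)=0$. As $D_0$ is a derivation, we then have
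$D_0^k(g^k)(x)=k!\,\{\phi,g\}(x)^k$. This can only be exponentially bounded in $k$ if
$\{\phi,g\}(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textit{iii.)}]
Since $\{\phi,\xi\}=\rho(\xi)\phi\neq0$, the first assertion follows from
Theorem~\ref{thm:nogo}. Suppose that $\hbar\mapsto f\circledast_\hbar g$ had at worst a pole
at $0$ for all $f,g$. It has a limit along the positive axis, so the singularity would
always be removable. Then $\circledast$ would be a star product with deformation domain
$\C^\times$, contradicting the first assertion. Hence the singularity is essential for
some $f,g$. For these, $f\circledast_\hbar g$ is unbounded near $0$, and by continuity also
on the slit plane near $0$.
\end{proof}

\section{Further Admissible Deformations}\label{sec:examples}

We first return to real Lie groups. The standard ordered product is continuous on
$\mathscr E_0(G)\otimes_\pi\Sym_R(\g_\C)$ for $R\ge1$ by \cite{HRW}, where $\mathscr E_0(G)$
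is the algebra of entire functions on $G$ introduced there. After rescaling, we may take
$R=0$.

\begin{corollary}[Real Lie groups]
Let $G$ be a connected real Lie group. The completion of
$\mathscr E_0(G)\otimes_\pi\Sym_0(\g_\C)$ carries continuous associative products,
holomorphic in $\hbar\in\C^\times$. On each $\Dom_\theta$ they form a star product whose
asymptotic expansion is the standard ordered product of $T^*G$.
\end{corollary}

\begin{proof}
Let $\eta\colon G\to G_\C$ be the universal complexification. By \cite{H2}, the pullback
$\eta^*\colon\Hol(G_\C)\to\mathscr E_0(G)$ is an isomorphism of Fr\'echet algebras. The
completion is therefore $\Hol(A^*)$ for the action algebroid $A=G_\C\times\g_\C$, where
$\g_\C$ acts by left invariant vector fields through the tangent map of $\eta$. As $\eta$
intertwines the exponential maps, \eqref{eq:std} pulls back to the same formula on $G$.
Now apply Theorem~\ref{thm:main}, \textit{ii.)}.
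\end{proof}

The choice of standard ordering is not essential.

\begin{corollary}[Other orderings]
Let $\Delta$ be a holomorphic differential operator of order at most two on $A^*$ which
lowers the fibre degree by one. Then
$f\star'_\hbar g=e^{-\hbar\Delta}(e^{\hbar\Delta}f\star_\hbar e^{\hbar\Delta}g)$ is
admissible. Hence Proposition~\ref{prop:small} and Theorem~\ref{thm:rescaling} apply to it.
\end{corollary}

\begin{proof}
Only \eqref{eq:admissible} needs an argument. Let $f\in\cP^k$ and $1\le n\le k\le N$. We
apply the Cauchy estimates $n$ times in bundle charts, each time enlarging the domain by
$\delta/n$ for a small fixed $\delta$. This gives
$\q_K(\Delta^nf)\le B^kn^{2n}\q_L(f)$, where $B\ge1$ and $L$ depend only on $K$. As
$n^{2n}/n!\le(eN)^n$, we get
\[
  \q_K\bigl(\hbar^n\Delta^nf/n!\bigr)\le(eB)^N(N|\hbar|)^n\,\q_L(f).
\]
Expanding the three exponentials writes $(f\star'_\hbar g)_j$ as a sum of at most
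$(N+1)^3\le8^N$ terms. By the last estimate and \eqref{eq:cauchy}, each of them has
$\q_K$-seminorm at most $B_1^N(N|\hbar|)^{N-j}\q_{L'}(f)\q_{L'}(g)$ for suitable $B_1$
and $L'$.
\end{proof}

This covers the Weyl ordered product of \cite{BNW}, which arises from such an operator
$\Delta$. On the complexification of a real analytic cotangent bundle, its compatibility
with complex conjugation passes to the rescaled product by Remark~\ref{rem:symmetries}.

\begin{example}[Constant Poisson structures]
Let $V$ be a Hausdorff locally convex space with a continuous bilinear form $\Lambda$. Take
$\cP^k=\Sym^k(V)$ with the projective tensor powers $\p^k$ of those continuous seminorms
which satisfy $|\Lambda(v,w)|\le\p(v)\p(w)$. In the Weyl type product of \cite{W14}, with
parameter $\I\hbar$, the term $C_n(f,g)$ is $\I^nn!\binom kn\binom ln$ times the
symmetrized $n$-fold contraction of $f\otimes g$ with $\Lambda$. Neither contraction nor
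symmetrization increases the projective seminorms, so
\[
  \p^{N-2n}\bigl(\hbar^nC_n(f,g)\bigr)\le2^N(N|\hbar|)^n\,\p^k(f)\,\p^l(g).
\]
Thus the product is admissible, and Theorem~\ref{thm:rescaling} quantizes
$\widehat{\Sym}_0(V)$. This is the algebra which \cite[Sec.~2.5]{H1} relates to bounded
entire functions on the strong dual of $V$. It lies outside the range $R\ge1/2$ of
\cite{W14}.
\end{example}

Our last application concerns phase spaces which may be singular and need not be
vector bundles. Let $X$ be a reduced affine Poisson variety and $\h$ an indeterminate.
By a \emph{filtered quantization} of $X$ we mean a $\C[\h]$-algebra $\cU$, with an
exhaustive algebra filtration by $\C[\h]$-submodules
$\cU_0\subseteq\cU_1\subseteq\cdots$, which satisfies two conditions.
\begin{enumerate}
\item We have $\cU/\h\,\cU=\C[X]$, and $\frac1{\I\h}[\,\cdot\,,\cdot\,]$ induces the
Poisson bracket.
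\item As graded $\C[\h]$-algebras, $\operatorname{gr}\cU\cong S\otimes\C[\h]$, where $S$
is a finitely generated commutative graded algebra with $S_0=\C$, and $\deg\h=0$.
\end{enumerate}
Examples are the Rees algebras of filtered algebras whose associated graded algebra is
$\C[X]$, with $\C[X]_0=\C$ and a bracket of degree $-1$. In this way, the central
quotients of the enveloping algebra of a semisimple Lie algebra quantize its nilpotent
cone \cite{Kos}.

The following proof uses rewriting, as do the continuity estimates of \cite{BS}. Weights
which make the leading terms of a Gr\"obner basis dominant are a standard device in the
division of convergent power series, see \cite{ASTW}.

\begin{theorem}[Affine Poisson varieties]\label{thm:affine}
Let $\cU$ be a filtered quantization of $X$. Then $\Hol(X)$ carries continuous associative
products $\circledast_\hbar$, holomorphic in $\hbar\in\C^\times$, which form a star product
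on each $\Dom_\theta$. The algebra $\cU/(\h-\hbar)$ embeds densely into
$(\Hol(X),\circledast_\hbar)$.
\end{theorem}

\begin{proof}
We construct an admissible deformation with $\hP_0=\Hol(X)$ and
$(\cP,\star_\hbar)\cong\cU/(\h-\hbar)$. Theorem~\ref{thm:rescaling} then gives the result.

\emph{Generators and relations.} Write $S=\C[x_1,\dots,x_s]/J$ with homogeneous generators
of positive degree. The reduced lexicographic Gr\"obner basis of $J$ consists of finitely
many homogeneous elements $x^\mu-\sum_\nu\gamma_{\mu\nu}x^\nu$ with
$\nu<_{\mathrm{lex}}\mu$. Replacing $x_i$ by $\varepsilon_ix_i$ with
$0<\varepsilon_1\ll\dots\ll\varepsilon_s\ll1$, we achieve
$\sum_\nu|\gamma_{\mu\nu}|\le1/2$ for each $\mu$. Let $\Sigma$ be the set of exponents of
the monomials divisible by no $x^\mu$. These monomials form a basis of $S$.

Choose lifts $y_i\in\cU$ of the $x_i$. The ordered monomials
$y^\alpha=y_1^{\alpha_1}\cdots y_s^{\alpha_s}$ with $\alpha\in\Sigma$ and degree at most
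$k$ form a $\C[\h]$-basis of $\cU_k$. Since $\operatorname{gr}\cU$ and $\cU/\h\,\cU$ are
commutative, we have
\begin{equation}\label{eq:relations}
  y_jy_i=y_iy_j+\h\,r_{ij}\quad(i<j),\qquad
  y^\mu=\sum_\nu\gamma_{\mu\nu}y^\nu+r_\mu .
\end{equation}
The remainders $r_{ij}$ and $r_\mu$ are $\C[\h]$-linear combinations of basis monomials of
strictly smaller degree than the respective left-hand side. Let $\cP^k$ be the $\C$-span of
the basis monomials of degree $k$, and let $\q$ be the $\ell^1$-norm of this basis.
Identifying $\cP$ with $\cU/(\h-\hbar)$ defines products $\star_\hbar$ which satisfy
\textit{i.)} and \textit{ii.)} of Definition~\ref{def:admissible}.

\emph{The estimate.} Let $D\ge1$ bound the degrees, and hence the lengths, of all monomials
in \eqref{eq:relations}. Given $r>0$, let $a\ge1$ bound the $\ell^1$-norms of the
remainders for $|\hbar|\le r$. Fix such an $\hbar$ and $N\ge1$, and put
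\[
  C=4Dae^{2D},\qquad c=C(1+N|\hbar|),\qquad\kappa=1+1/N,\qquad\|\cdot\|=\q_{0,c}.
\]
For a word $W$ in the $y_i$, let $\inv W$ be the number of pairs of letters in the wrong
order. We claim that its value in $(\cP,\star_\hbar)$ satisfies
\begin{equation}\label{eq:word}
  \|W\|\le c^{n}\kappa^{\inv W}\qquad\text{if }n=\deg W\le N .
\end{equation}
We use induction on $n$, within a fixed degree on the lexicographic order of the exponent
vector, and finally on $\inv W$.

Replacing a subword of $W$ by an ordered monomial of smaller degree and length at most $D$
creates at most $DN$ inversions, and $\kappa^{DN}\le e^D$. If one of the relations is
applied to any word $W$ of degree $n$, the claim in lower degrees therefore bounds the
contribution of $r_{ij}$ or $r_\mu$ by
\begin{equation}\label{eq:error}
  ae^Dc^{n-1}\kappa^{\inv W}.
\end{equation}
Suppose that $W$ is not ordered. Exchanging two adjacent letters which are in the wrong
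order lowers $\inv W$ by one. Hence
\[
  \|W\|\le c^n\kappa^{\inv W}\Bigl(1-\frac1{N+1}+\frac{ae^D|\hbar|}{c}\Bigr)
  \le c^n\kappa^{\inv W}.
\]
Suppose next that $W=y^\alpha$ is ordered. If $\alpha\in\Sigma$, then \eqref{eq:word} is an
equality. Otherwise $\alpha=\beta+\mu$ for one of the exponents $\mu$. The words
$y^\beta y^\mu$ and $y^\beta y^\nu$ have at most $DN$ inversions. Each can be ordered by at
most $DN$ exchanges, passing only through words with at most $DN$ inversions. By
\eqref{eq:error}, each differs from its ordered version by at most
$DN|\hbar|\,ae^{2D}c^{n-1}$ in norm. Likewise $\|y^\beta r_\mu\|\le ae^{2D}c^{n-1}$. The
claim is already known for $y^{\beta+\nu}$, since $\beta+\nu<_{\mathrm{lex}}\alpha$.
Altogether,
\[
  \|y^\alpha\|\le\tfrac12c^n+ae^{2D}\bigl(1+2DN|\hbar|\bigr)c^{n-1}\le c^n ,
\]
which proves \eqref{eq:word}.

A product of two basis monomials of total degree $N$ has at most $N^2$ inversions. By
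\eqref{eq:word}, its component of degree $j$ has $\ell^1$-norm at most $e^Nc^{N-j}$. By
bilinearity, \eqref{eq:admissible} holds with $\p=\q$ and $B=eC$.

\emph{The completion.} At $\hbar=0$, the $y_i$ embed $X$ into $\C^s$ with a radical ideal
$I$. This ideal is the kernel of the map $\Pi\colon\C[z_1,\dots,z_s]\to\cP$,
$z^\alpha\mapsto y^\alpha$. By \eqref{eq:word}, and because $y^\alpha$ has no components of
higher degree, we have $\q_{0,c}(y^\alpha)\le c^{\deg y^\alpha}$ for all $\alpha$ and all
$c\ge C$. Hence $\Pi$ extends continuously to a map $\Hol(\C^s)\to\hP_0$. It has the
continuous right inverse $\iota$ given by $y^\alpha\mapsto z^\alpha$ for $\alpha\in\Sigma$.
For polynomials $F$ we have $F-\iota\Pi F\in I$, so the kernel of the extension is the
closure $\bar I$.

The analytic space associated with $X$ is reduced \cite{Ser}. By Cartan's Theorem~B, the
restriction $\Hol(\C^s)\to\Hol(X)$ is thus surjective with kernel $I\cdot\Hol(\C^s)$. This
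kernel is closed and contains $I$ densely, so it equals $\bar I$. The open mapping theorem
now gives $\hP_0\cong\Hol(\C^s)/\bar I\cong\Hol(X)$. This isomorphism is the identity on the
dense subalgebra $\C[X]$, and so it preserves products and brackets.
\end{proof}

All our examples start from a deformation in which $\hbar$ can be evaluated on a dense
subalgebra. For a general Poisson structure no such subalgebra is available, and our
method does not answer the following.

\begin{question}
Does $\Hol(X)$ admit a star product for every Stein Poisson manifold $X$?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{ASTW} J.~Apel, J.~St\"uckrad, P.~Tworzewski, T.~Winiarski:
\emph{Reduction of everywhere convergent power series with respect to Gr\"obner bases}.
J. Pure Appl. Algebra \textbf{110} (1996).

\bibitem{Ara} N.~U.~Arakelyan: \emph{Uniform approximation on closed sets by entire
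functions}. Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964).

\bibitem{BS} S.~Barmeier, P.~Schmitt: \emph{Strict quantization of polynomial Poisson
structures}. arXiv:2201.03249.

\bibitem{BBEW} M.~Bordemann, M.~Brischle, C.~Emmrich, S.~Waldmann: \emph{Phase space
reduction for star-products: an explicit construction for $\C P^n$}. Lett. Math. Phys.
\textbf{36} (1996).

\bibitem{BNW} M.~Bordemann, N.~Neumaier, S.~Waldmann: \emph{Homogeneous Fedosov star
products on cotangent bundles I, II}. arXiv:q-alg/9707030 and q-alg/9711016.

\bibitem{CMS} A.~Cabrera, I.~M\u{a}rcu\c{t}, M.~A.~Salazar: \emph{On local integration of
Lie brackets}. J. Reine Angew. Math. \textbf{760} (2020). arXiv:1703.04411.

\bibitem{ESW} C.~Esposito, P.~Stapor, S.~Waldmann: \emph{Convergence of the Gutt star
product}. J. Lie Theory \textbf{27} (2017).

\bibitem{Gutt} S.~Gutt: \emph{An explicit $*$-product on the cotangent bundle of a Lie
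group}. Lett. Math. Phys. \textbf{7} (1983).

\bibitem{H1} M.~Heins: \emph{A Holomorphic perspective of Strict Deformation
Quantization}. Dissertation, W\"urzburg, 2024. arXiv:2504.12862.

\bibitem{H2} M.~Heins: \emph{Entire functions on Lie groups}. arXiv:2512.07479.

\bibitem{HRW} M.~Heins, O.~Roth, S.~Waldmann: \emph{Convergent star products on cotangent
bundles of Lie groups}. Math. Ann. \textbf{386} (2023). arXiv:2107.14624.

\bibitem{Kle} D.~C.~Kleinecke: \emph{On operator commutators}. Proc. Amer. Math. Soc.
\textbf{8} (1957).

\bibitem{Kos} B.~Kostant: \emph{Lie group representations on polynomial rings}. Amer. J.
Math. \textbf{85} (1963).

\bibitem{KRSW} D.~Kraus, O.~Roth, M.~Sch\"otz, S.~Waldmann: \emph{A convergent star
product on the Poincar\'e disc}. J. Funct. Anal. \textbf{277} (2019). arXiv:1803.02763.

\bibitem{LSX} C.~Laurent-Gengoux, M.~Sti\'enon, P.~Xu: \emph{Holomorphic Poisson manifolds
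and holomorphic Lie algebroids}. Int. Math. Res. Not. (2008).

\bibitem{NWX} V.~Nistor, A.~Weinstein, P.~Xu: \emph{Pseudodifferential operators on
differential groupoids}. Pacific J. Math. \textbf{189} (1999).

\bibitem{OMMY} H.~Omori, Y.~Maeda, N.~Miyazaki, A.~Yoshioka: \emph{Deformation
quantization of Fr\'echet--Poisson algebras: convergence of the Moyal product}. In:
Conf\'erence Mosh\'e Flato 1999, Vol.~II. Kluwer, 2000.

\bibitem{Ritt} J.~F.~Ritt: \emph{On the derivatives of a function at a point}. Ann. of
Math. \textbf{18} (1916).

\bibitem{SKK} M.~Sato, T.~Kawai, M.~Kashiwara: \emph{Microfunctions and
pseudo-differential equations}. In: Lecture Notes in Math. \textbf{287}. Springer, 1973.

\bibitem{Sch} P.~Schmitt: \emph{Strict quantization of coadjoint orbits}.
arXiv:1907.03185.

\bibitem{Ser} J.-P.~Serre: \emph{G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique}.
Ann. Inst. Fourier \textbf{6} (1956).

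\bibitem{W14} S.~Waldmann: \emph{A nuclear Weyl algebra}. J. Geom. Phys. \textbf{81}
(2014).

\bibitem{W19} S.~Waldmann: \emph{Convergence of star products: from examples to a general
framework}. arXiv:1901.11327.

\end{thebibliography}
\end{document}
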